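# Ultramodular discrete copulas in every dimension: facets and the number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrone, Solus and Uhler found the facets of the polytope of ultramodular discrete copulas on uniform two-dimensional grids. They proposed the multivariate case as an open direction and suggested that the number of vertices grows super-exponentially. We determine all facets for every uniform grid in every dimension, for every two-dimensional grid, and for non-uniform grids in higher dimensions under a mild mesh condition. We also show that, in fixed dimension, a fine uniform grid with $N$ cells gives $2^{\Theta(N)}$ vertices.

## 1. Introduction

### The polytope

A $d$-variate copula is *ultramodular* exactly when it is convex in each variable separately [2, 3].

Let $d\ge2$ and let $T=T_1\times\dots\times T_d$ be a grid, where $T_k\subset[0,1]$ contains $0$ and $1$ and cuts $[0,1]$ into $n_k\ge2$ intervals. There are $N=\prod_k n_k$ cells. The grid is *uniform* if each $T_k$ is equally spaced. Throughout we exclude $2\times2$ grids, for which the polytope is a segment.

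For $x\in T$ put $S(x)=\{k:x_k<1\}$. Call $x$ *free* if it has no zero coordinate and $|S(x)|\ge2$. Let $\Pi(u)=u_1\cdots u_d$, and let $\mathcal A(T)$ be the affine space of functions $C:T\to\mathbb R$ that agree with $\Pi$ at all non-free points.

We extend grid functions multi-affinely to each cell. Then $\mathcal A(T)$ consists of the distribution functions of the signed measures $\mu_C$ that have uniform one-dimensional margins and constant density on each cell. The extension preserves separate convexity, because each section is a convex combination of sections along grid lines.

For $0<x_k<1$, let $\Delta_kC(x)$ be the right slope minus the left slope of $C$ at $x$ in direction $k$. The polytope $U(T)\subset\mathcal A(T)$ of ultramodular discrete copulas is defined by

- the *cell inequalities* $\mu_C(B)\ge0$, one for each cell $B$;
- the *convexity inequalities* $\Delta_kC(x)\ge0$, for $x$ free and $k\in S(x)$.

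Its points are exactly the restrictions to $T$ of ultramodular copulas. We say that a cell *gives a facet* if its inequality defines a facet.

### Previous results

Perrone, Solus and Uhler [1, Theorem 1] treated $d=2$ with uniform grids. For $n_1,n_2\ge3$, the facets come from all convexity inequalities, the cells with indices $(1,1)$ and $(n_1,n_2)$, and the interior cells other than $(2,2)$ and $(n_1-1,n_2-1)$.

They proposed the multivariate problem in [1, §7]. In [1, §5] they computed vertex numbers up to the $5\times5$ grid, constructed vertices by direct sums, and left super-exponential growth open.

Without convexity, the bivariate polytopes are transportation polytopes, whose facets were studied by Klee and Witzgall [4]. Later work such as [5, 6] also concerns polytopes without the convexity constraints. To my knowledge, the results of [1] on $U(T)$ have not been extended.

### New results

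**Theorem 1 (uniform grids).** Let $d\ge3$ and let $T$ be uniform. Every cell gives a facet, except those whose index vector is a permutation of $(i,1,\dots,1)$ with $i\ge2$, or of $(2,2,1,\dots,1)$. The convexity facets are as in Theorem 2(a). The total number of facets is
$$
(d+1)N-\sum_k\frac N{n_k}-2\sum_k(n_k-1)-\binom d2-\sum_{\substack{k<l\\ \min(n_k,n_l)=2}}(n_k-1)(n_l-1).
$$

For example, the $n\times n\times n$ grid with $n\ge3$ gives $4n^3-3n^2-6n+3$ facets.

On a general grid the answer depends on the positions of the grid points. For a cell $B=\prod_k(a_k,b_k]$, put $h_k=1-b_k$ and
$$
A=\sum_k a_k,\qquad H=\sum_k h_k,\qquad R=\sum_k\frac{a_k}{b_k},\qquad R'=\sum_k\frac{h_k}{1-a_k},
$$
$$
Q_k=\frac{A-a_k}{1-a_k}+\frac{H-h_k}{b_k},\qquad I=\{k:a_k>0\},\qquad J=\{k:h_k>0\}.
$$
Every index lies in $I\cup J$, since $n_k\ge2$.

**Theorem 2 (arbitrary grids).** The polytope $U(T)$ has dimension $N-1-\sum_k(n_k-1)$, and the following hold.

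**(a)** The inequality $\Delta_kC(x)\ge0$ fails to define a facet exactly when $S(x)=\{k,l\}$ with $n_k=2<n_l$. If $S(x)=\{k,l\}$ and $n_k=n_l=2$, the two convexity inequalities at $x$ define the same facet. No other two defining inequalities define the same facet.

**(b)** The cell with $A=0$ gives a facet if and only if $H>1$.

**(c)** Let $d=2$. The cell with $H=0$ gives a facet if and only if $A>1$. A cell with $A,H>0$ gives a facet if and only if $\min(R,R',Q_1,Q_2)>1$.

**(d)** Let $d\ge3$. A cell with $A>0$ and $\max(A,H)\ge1$ gives a facet if and only if $R>1$ and at least one of $A>1$, $|J|\ge2$ holds.

We have $A+H=d-\sum_k(b_k-a_k)$. So Theorem 2 lists all facets for every grid when $d=2$, for every grid of mesh at most $1/3$ when $d=3$, and for every grid of mesh at most $1/2$ when $d\ge4$.

**Theorem 3 (vertices).** Fix $d\ge2$. Let $T$ be uniform with $n=\min_k n_k\ge400$. The number $v$ of vertices of $U(T)$ satisfies
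$$
\Big(\tfrac15-O_d(n^{-1/2})\Big)N\le\log_2v\le(d+1)N.
$$
The lower bound already holds for the neighbours of the vertex $\Pi$. For $d=2$ it also holds for the polytope of convex discrete quasi-copulas of [1].

Thus the $n\times n$ grid gives $2^{\Theta(n^2)}$ vertices, whereas the surrounding Birkhoff polytope has only $n!$.

Two questions remain open here. We do not determine the optimal constant in Theorem 3. We also give no complete closed-form criterion for cells with $0<A<1$ and $H<1$ in non-uniform grids with $d\ge3$. The side lengths of such a cell sum to more than $d-2$, and Lemma 4 reduces the question to a linear program in at most $3^d$ variables.

## 2. Dimension and convexity facets

At $\Pi$, all cell inequalities are strict and all convexity inequalities are tight. For small $\varepsilon>0$, the Farlie–Gumbel–Morgenstern copula
$$
\Pi(u)\Big(1-\varepsilon\sum_{k<l}(1-u_k)(1-u_l)\Big)
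$$
satisfies every inequality strictly. So $U(T)$ is full-dimensional in $\mathcal A(T)$. Its dimension is the number of free points, $N-1-\sum_k(n_k-1)$.

Call a defining inequality *essential* if some point of $\mathcal A(T)$ violates it and no other. By full-dimensionality, an inequality is essential exactly when it defines a facet and no other defining inequality is a positive multiple of it. As in [1], we find facets by exhibiting such points.

**Proof of Theorem 2(a).** Fix a free point $x$ and $k\in S(x)$. First suppose that $|S(x)|\ge3$ or $n_k\ge3$. Define functions $g_l$ on $[0,1]$ as follows.

- For $l\in S(x)\setminus\{k\}$, let $g_l(u)=u(1-u)$.
- For $l\notin S(x)$, let $g_l(u)=u$.
- If $|S(x)|\ge3$, let $g_k(u)=u$. Otherwise let $g_k$ be a tent function vanishing at $0$ and $1$, with apex at an interior point of $T_k$ other than $x_k$.

All $g_l$ are concave, nonnegative and zero at $0$, and at least two vanish at $1$. Hence $F=-\prod_lg_l(u_l)$ is separately convex and vanishes at non-free points. Moreover $\Delta_kF(x)=0$, while $\Delta_lF(x)>0$ for $l\in S(x)\setminus\{k\}$.

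Raising the value at $x$ decreases only those slope differences that are centred at $x$. So for $0<\delta\ll\varepsilon\ll1$, the point $\Pi+\varepsilon F+\delta\mathbf 1_x$ violates only $\Delta_kC(x)\ge0$.

Now let $S(x)=\{k,l\}$ and $n_k=2$. The inequality then says $C(x)\le\Pi(x)$.

- If $n_l\ge3$, equality forces the convex function $C-\Pi$ to vanish on the whole line through $x$ in direction $l$. The face therefore lies in $n_l-1\ge2$ distinct facets, and is not a facet.
- If $n_l=2$, the two inequalities at $x$ are equivalent, and $\Pi+\delta\mathbf 1_x$ violates only these two.

It remains to show that no cell inequality is a positive multiple of another defining inequality. Evaluation at $\Pi$ separates it from the convexity inequalities. Given cells $B\ne B'$, choose two directions and replace the sides of $B$ in these directions by other grid intervals, separately and together. This gives a $2\times2$ array of cells containing $B$. Since the grid is not $2\times2$, we can arrange that $B'$ is not the corner opposite $B$. Adding masses $\pm1$ alternately on this array preserves the margins, increases the mass of $B$, and does not increase that of $B'$. ∎

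## 3. Necessary conditions for a cell facet

Fix a cell $B$, and let $T_B=\prod_k\{0,a_k,b_k,1\}$ be its *coarse grid*. A *witness* for $B$ is a separately convex $C\in\mathcal A(T_B)$ whose mass is negative on $B$ and nonnegative on every other coarse cell.

**Lemma 4.** The cell $B$ gives a facet of $U(T)$ if and only if it has a witness.

*Proof.* By Section 2, $B$ gives a facet exactly when its inequality is essential. A point violating only this inequality restricts to a witness on $T_B$. Conversely, the multi-affine extension of a witness, restricted to $T$, violates only this inequality. ∎

A similar reduction to a small grid is used for quasi-copula volumes in [7].

**Lemma 5.** Suppose that $B$ has a witness. If $A=0$, then $H>1$. If $A>0$, then $R>1$. In all cases, $Q_k>1$ for every $k$.

*Proof.* Let $C$ be a witness and $\mu=\mu_C$. Since $\mu$ is nonnegative off $B$, the union bound applies to sets disjoint from $B$.

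If $A=0$, then $0>\mu(B)\ge1-\sum_k\mu\{u_k>b_k\}=1-H$.

Let $A>0$. Write $b=(b_1,\dots,b_d)$, and let $b^{(k)}$ be $b$ with $b_k$ replaced by $a_k$. Nonnegativity off $B$ and convexity give
$$
0\le C(b^{(k)})\le \frac{a_k}{b_k}\,C(b).
$$
Some $a_k$ is positive, so $C(b)\ge0$. Then
$$
0>\mu(B)\ge C(b)-\sum_kC(b^{(k)})\ge(1-R)\,C(b),
$$
and therefore $R>1$.

Finally, fix $k$, put $w=b_k-a_k$, and let $l\ne k$. The function $\varphi(t)=\mu\{u_k\le t,\ u_l\le a_l\}$ is convex and nonnegative, with $\varphi(1)=a_l$. Hence
$$
\varphi(b_k)-\varphi(a_k)\le \frac{w\,a_l}{1-a_k}.
$$
The function $\chi(t)=\mu\{u_k\le t,\ u_l>b_l\}=t-\mu\{u_k\le t,\ u_l\le b_l\}$ is concave, vanishes at $0$, and is at most $h_l$. Hence
$$
\chi(b_k)-\chi(a_k)\le \frac{w\,h_l}{b_k}.
$$
The slab $\{a_k<u_k\le b_k\}$ has mass $w$. The union bound inside this slab gives $0>\mu(B)\ge w(1-Q_k)$. ∎

## 4. Constructing witnesses

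In this section we work on $T_B$. The $k$th side of a coarse cell is *low*, *middle* or *high* according as it is $(0,a_k]$, $(a_k,b_k]$ or $(b_k,1]$.

Let $p_k,q_k,\beta_k,\gamma_k$ be the distribution functions, in the variable $u_k$, of the uniform laws on
$$
(0,b_k],\qquad(a_k,1],\qquad(a_k,b_k],\qquad(b_k,1],
$$
respectively. The last is defined only for $k\in J$. Let $s_k$ (for $k\in J$) and $t_k$ (for $k\in I$) be the tents of height $1$ that vanish at $0$ and $1$, with apex at $b_k$ and $a_k$ respectively. Reading undefined terms as zero, we have
$$
p_k-h_ks_k=u_k=q_k+a_kt_k .
$$

### Two base points

We use two signed versions of the classical distribution of mutually exclusive events:
$$
C^+=\prod_lp_l-\sum_{j\in J}h_js_j\prod_{l\ne j}p_l,
\qquad
C^-=\prod_lq_l+\sum_{j\in I}a_jt_j\prod_{l\ne j}q_l .
$$
The measure of $C^+$ spreads mass $1-H$ uniformly over the region with no high side, and mass $h_j$ uniformly over the region where only side $j$ is high. The same holds for $C^-$, with "low", $A$ and $a_j$ in place of "high", $H$ and $h_j$. Both have uniform margins.

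For each $k$ we can write
$$
C^+=u_k\prod_{l\ne k}p_l-p_k\sum_{j\in J\setminus\{k\}}h_js_j\prod_{l\ne j,k}p_l,
$$
$$
C^-=u_k\prod_{l\ne k}q_l+q_k\sum_{j\in I\setminus\{k\}}a_jt_j\prod_{l\ne j,k}q_l .
$$
Since $p_k$ is concave and $q_k$ is convex, both $C^+$ and $C^-$ are separately convex. These formulas also give the following strict inequalities.

**(+)** For distinct $j,k\in J$, we have $\Delta_kC^+(u)>0$ if $u_k=b_k$, $0<u_j<1$, and $u_l>0$ for all $l\ne j,k$.

**(−)** For distinct $j,k\in I$, we have $\Delta_kC^-(u)>0$ if $u_k=a_k$, $0<u_j<1$, and $u_l>a_l$ for all $l\ne j,k$.

If $H\ge1$, choose $\theta\in[0,1)$ so that $C_0^+=(1-\theta)C^++\theta\Pi$ has density zero on the region with no high side. Then $C_0^+$ is an ultramodular copula with zero mass on $B$. It satisfies (+), and it has positive mass on every cell with exactly one high side.

If $A\ge1$, define $C_0^-$ from $C^-$ in the same way. It has zero mass on $B$, satisfies (−), and has positive mass on every cell with exactly one low side. If $A>1$, then $\theta>0$, so $C_0^-$ has positive mass on every cell with a low side.

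Let $C_0$ be one of these base points. Then $C_0+\varepsilon E$ is a witness for small $\varepsilon>0$, provided that:

1. $E$ vanishes at non-free points and has negative mass on $B$;
2. whenever another cell mass or a slope difference of $E$ is negative, the corresponding quantity for $C_0$ is positive.

**Lemma 6.** The cell $B$ has a witness in each of the following cases.

- **(i)** $A=0$ and $H>1$.
- **(ii)** $H\ge1$, $R>1$ and $I\cap J\ne\emptyset$.
- **(iii)** $A>1$ and $|J|\le d-2$.
- **(iv)** $d\ge3$, $A\ge1$, $I\cap J\ne\emptyset$ and $|J|\ge2$.

*Proof.* **(i)** The function $C^+$ is a witness.

**(ii)** Since $H\ge1$, we have $|J|\ge2$. Relabel so that $1\in I\cap J$ and $2\in J$. Choose numbers $0\le r_k\le a_k/b_k$ with
$$
\sum_{k\ge2}r_k\le1<\sum_{k\ge1}r_k .
$$
To obtain them, start from $r_k=a_k/b_k$. If $r_2+\dots+r_d>1$, scale $r_2,\dots,r_d$ down to sum $1$, and note that $r_1>0$.

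Let $\rho$ put mass $1-\sum_kr_k$ on $B$. For each $k\in I$, let it put mass $r_k$ on the cell whose $k$th side is low and whose other sides are middle. At grid points, its distribution function $G$ satisfies

- $G(u)=1$ if $u\ge b$;
- $G(u)=r_k$ if $u_k=a_k$ and $u_l\ge b_l$ for all $l\ne k$;
- $G(u)=0$ otherwise.

At grid points, define $E(u)=G(u)$ if $u_1<1$ and $u_2<1$, and $E(u)=0$ otherwise. Then $E$ vanishes at non-free points. We use the base point $C_0^+$.

The measure of $E$ is $\rho-P_1\rho-P_2\rho+P_1P_2\rho$, where $P_k$ moves the mass of each cell by making its $k$th side high. The term $\rho$ is negative exactly on $B$. The two middle terms are supported on cells with exactly one high side, where $C_0^+$ has positive mass. The last term is nonnegative: its masses are $r_k$ for $k\ge3$, and $1-\sum_{k\ge3}r_k$.

At a point with $u_k=a_k>0$, convexity of $E$ in direction $k$ means $E(u)\le(a_k/b_k)E(u')$, where $u'$ has $u_k$ replaced by $b_k$. This follows from $r_k\le a_k/b_k$ and $E\ge0$.

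At a point with $u_k=b_k<1$, a nonzero $\Delta_kE(u)$ requires all coordinates to be positive and $u_j<1$ for $j\in\{1,2\}\setminus\{k\}$. There (+) applies.

**(iii)** Relabel so that $b_1=b_2=1$. Then $1,2\in I$. Use the base point $C_0^-$ and
$$
E=-t_1t_2\prod_{l\ge3}p_l .
$$
This function is separately convex and vanishes at non-free points. Among the cells with no low side, its mass is negative on $B$ and zero on the others. On all remaining cells, $C_0^-$ has positive mass.

**(iv)** Relabel so that $1\in I\cap J$. Since $A\ge1$, we have $|I|\ge2$. Thus $I\setminus\{1\}$ and $J\setminus\{1\}$ are nonempty, and their union has $d-1\ge2$ elements. We may therefore assume $2\in I$ and $3\in J$.

Use the base point $C_0^-$ and $E=E_1+KE_2$, where $K>0$ is large and
$$
E_1=-s_1\,\beta_2\,(\beta_3-\gamma_3)\prod_{l\ge4}\beta_l,
\qquad
E_2=t_1\,t_2\,\gamma_3\prod_{l\ge4}q_l .
$$
In each product, all factors vanish at $0$ and two vanish at $1$. So $E$ vanishes at non-free points.

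The mass of $E_1$ is negative on exactly three cells:

- the cell $B$;
- the cell with first side low and all other sides middle;
- the cell $B'$ with first and third sides high and all other sides middle.

The mass of $E_2$ is zero on $B$, positive on $B'$, and negative only on cells with exactly one low side. So for large $K$, the mass of $E$ is negative on $B$, and otherwise negative only where $C_0^-$ has positive mass.

Next consider slope differences. All factors in the two products are nonnegative. Each factor of $E_1$ has nonpositive slope difference at its $b_k$, and $s_1$ is concave. So $\Delta_kE_1(u)<0$ requires $k\ge2$, $u_k=a_k>0$, $0<u_1<1$, and $u_l>a_l$ for $l\ne1,k$. There (−) applies with $j=1$.

The factors $\gamma_3$ and $q_l$ are convex. So $\Delta_kE_2(u)<0$ requires $k\in\{1,2\}$ and $u_k=a_k$. It also requires $0<u_j<1$ for $j=3-k$, and $u_l>a_l$ for $l\ge3$. Again (−) applies. ∎

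## 5. Proofs of Theorems 2 and 1

**Theorem 2(b)** follows from Lemmas 4, 5 and 6(i).

**Proof of Theorem 2(d).** Suppose that $B$ gives a facet. Lemma 5 gives $R>1$. If $J\subseteq\{k\}$, then $Q_k=(A-a_k)/(1-a_k)>1$, so $A>1$.

Conversely, assume the stated condition.

- If $I\cap J=\emptyset$, then $A=R>1$. Hence $|I|\ge2$ and $|J|\le d-2$, and Lemma 6(iii) applies.
- If $|J|\le1$, then $A>1$ by assumption, and Lemma 6(iii) applies again.
- Otherwise $I\cap J\ne\emptyset$ and $|J|\ge2$. Apply Lemma 6(ii) if $H\ge1$, and Lemma 6(iv) if $A\ge1$. ∎

**Proof of Theorem 2(c).** The map sending $C$ to $u_1+u_2-1+C(1-u_1,1-u_2)$ reflects the measure through the centre of the square and preserves separate convexity. It exchanges $A$ with $H$ and $R$ with $R'$. So the statement for $H=0$ follows from (b), and necessity for $A,H>0$ follows from Lemma 5.

Suppose now that $R,R',Q_1,Q_2>1$. Each summand of $R$ and $R'$ is less than $1$, so all $a_k$ and $h_k$ are positive. If $H\ge1$, apply Lemma 6(ii). If $A\ge1$, apply it after reflecting.

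It remains to treat $A,H<1$. Put
$$
x=a_1h_2\max\Big(\frac1{b_1},\frac1{1-a_2}\Big),\qquad
y=a_2h_1\max\Big(\frac1{b_2},\frac1{1-a_1}\Big),
$$
and $\Phi=1-A-H+x+y$. Assign the following masses to the coarse cells. Rows correspond to $u_1$ and columns to $u_2$, in the order low, middle, high:
$$
\begin{pmatrix}0&a_1-x&x\\ a_2-y&\Phi&h_2-x\\ y&h_1-y&0\end{pmatrix}.
$$
The margins are uniform. Since $A,H<1$, we have $x\le\min(a_1,h_2)$ and $y\le\min(a_2,h_1)$. So all entries other than $\Phi$ are nonnegative.

Given this, convexity in $u_1$ amounts to $y(1-a_1)\ge a_2h_1$ and $xb_1\ge a_1h_2$. Convexity in $u_2$ amounts to $x(1-a_2)\ge a_1h_2$ and $yb_2\ge a_2h_1$. All four hold.

Expanding the two maxima shows that $\Phi$ is the largest of
$$
(1-H)(1-R),\quad(1-A)(1-R'),\quad(b_1-a_1)(1-Q_1),\quad(b_2-a_2)(1-Q_2).
$$
Hence $\Phi<0$, and we have a witness. ∎

*Remark.* This recovers the facet list of [1, Theorem 1]. On a uniform grid with $n_1,n_2\ge3$, consider the cell $(i,j)$, and put $i'=n_1+1-i$ and $j'=n_2+1-j$. The conditions $R,R'>1$ read $1/i+1/j<1$ and $1/i'+1/j'<1$. They imply
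$$
\frac{(i-1)(j-1)}{i'}+\frac{(i'-1)(j'-1)}{i}>1,
$$
which is the condition $Q_1>1$. By symmetry they also imply $Q_2>1$.

**Proof of Theorem 1.** The cell with $A=0$ has $H\ge d/2>1$, so it gives a facet. We claim that any other cell gives a facet exactly when $R>1$. Necessity is Lemma 5, so assume $R>1$.

*Case 1: $\max(A,H)\ge1$.* If $|J|\le1$, then two coordinates have $b_k=1$ and $a_k\ge1/2$. Thus $A\ge1$, and equality would force $R=1$. So $A>1$ or $|J|\ge2$, and Theorem 2(d) applies.

*Case 2: $A,H<1$.* Since $A+H=d-\sum_k1/n_k$, we must have $d=3$ and $\delta:=\sum_k1/n_k-1>0$. Moreover $1-\delta<A<1$.

Up to order, $(n_1,n_2,n_3)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In the last three cases, $\delta$ is $1/6$, $1/12$ or $1/30$, and $A\in\delta\mathbb Z$. This is impossible.

For $(2,2,n)$ we have $\delta=1/n$. This forces $n$ to be odd and, up to exchanging the first two coordinates,
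$$
B=(0,\tfrac12]\times(\tfrac12,1]\times(a,1-a],\qquad a=\frac{n-1}{2n}.
$$
The condition $R>1$ gives $n\ge5$, so $2/5\le a<1/2$.

Put $c=\frac13+\frac1{6a}\in(\frac23,\frac34]$. On the three layers in direction $3$, take the masses
$$
a\begin{pmatrix}0&\frac13\\[2pt] \frac12&\frac16\end{pmatrix},\qquad
(1-2a)\begin{pmatrix}\frac25&-\frac1{15}\\[2pt] \frac1{10}&\frac{17}{30}\end{pmatrix},\qquad
a\begin{pmatrix}\frac25&c-\frac25\\[2pt] \frac1{10}&\frac9{10}-c\end{pmatrix}.
$$
The margins are uniform, and only $B$ has negative mass.

The upper-left entries, first-row sums and first-column sums of the three unscaled matrices are nondecreasing. This is convexity in $u_3$. Convexity in $u_1$ and $u_2$ follows from
$$
2C(\tfrac12,\tfrac12,t)\le C(\tfrac12,1,t)\le \tfrac t2=C(1,\tfrac12,t),\qquad t\in\{a,1-a,1\}.
$$
Indeed, at these three values of $t$, the first two quantities are
$$
\big(0,\ \tfrac a3\big),\qquad\big(\tfrac45(1-2a),\ \tfrac{1-a}3\big),\qquad\big(\tfrac45(1-a),\ \tfrac12\big).
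$$
So $B$ has a witness, and the claim is proved.

The cell with index $(i_1,\dots,i_d)$ has $R=\sum_k(1-1/i_k)$. Thus $0<R\le1$ holds exactly for the listed exceptions. There are therefore $N-\sum_k(n_k-1)-\binom d2$ cell facets.

There are $\sum_k(n_k-1)(N/n_k-1)$ convexity inequalities. By Theorem 2(a), each pair $k<l$ with $\min(n_k,n_l)=2$ reduces the resulting number of facets by $(n_k-1)(n_l-1)$. Adding the two counts gives the formula. ∎

## 6. The number of vertices

We prove Theorem 3. A vertex is determined by its set of tight inequalities, and there are at most $(d+1)N$ inequalities. This gives the upper bound.

Let $\mathcal K$ be the cone of separately convex functions on $T$ that vanish at non-free points. It is the tangent cone of $U(T)$ at $\Pi$. It is pointed, because a multi-affine function that vanishes at the corners of the cube is zero. So $\Pi$ is a vertex, and its neighbours correspond bijectively to the extreme rays of $\mathcal K$.

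For $d=2$, the polytope of convex discrete quasi-copulas replaces the cell inequalities by the requirement that all slopes lie in $[0,1]$. Each such inequality is either strict at $\Pi$ or constant on $\mathcal A(T)$. That polytope therefore has the same tangent cone at $\Pi$.

It suffices to construct many extreme rays of $\mathcal K$. We build a function whose tight inequalities force all its ridges to have equal weight. This remains true after raising an almost arbitrary set of ridge points. The use of rigid piecewise affine structures is in the spirit of Johansen [8].

### A rigidity lemma

**Lemma 7.** Let $g$ be a function on $\{(i,j)\in\mathbb Z^2:0\le j\le L,\ |i+j|\le4\}$. Suppose that, whenever $|i+j|\in\{2,3\}$, its centred second difference in $i$ vanishes, and so does its centred second difference in $j$ if $0<j<L$.

Call row $j$ *sharp* if the second difference in $i$ also vanishes at the two points with $|i+j|=1$. If at least three rows are sharp, then the second difference in $i$ at $(-j,j)$ has the same value for all sharp rows $j$.

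*Proof.* On $1\le i+j\le4$, row $j$ agrees with an affine function $\ell_j(i)$. For $0<j<L$, the affine function $\ell_{j-1}-2\ell_j+\ell_{j+1}$ vanishes at $i=2-j$ and $i=3-j$, hence identically. So on this side, $g$ agrees with some $g^+\in\operatorname{span}\{1,i,j,ij\}$. Likewise, $g$ agrees with such a function $g^-$ on $-4\le i+j\le-1$.

In a sharp row, $g^+=g=g^-$ at $(-j,j)$. The polynomial $(g^+-g^-)(-j,j)$ has degree at most two and has three zeros, so it vanishes. Hence $g^+-g^-=\kappa\,(i+j)$ for a constant $\kappa$. In each sharp row, the second difference at $(-j,j)$ equals $\kappa$. ∎

### The construction

Index the grid by $x\in\prod_k\{0,\dots,n_k\}$. Let $e_k$ be the unit vectors and $D_k$ the centred second differences. Put $m=\lfloor\sqrt n\rfloor\ge20$, and call $x$ *turning* if $m$ divides $x_2$. Define
$$
\zeta(y)=\operatorname{dist}(y,2m\mathbb Z),\qquad
\xi(x)=\zeta(x_2)+\sum_{k\ne2}x_k,\qquad
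Z=\{x:\xi(x)\equiv0\bmod 5\}.
$$
At a turning point, $\zeta(x_2\pm1)=\zeta(x_2)+\sigma$ for a sign $\sigma=\sigma(x_2)$.

Let $\pi$ be the $5$-periodic function with values $0,4,6,6,4$ at $0,1,2,3,4$. Let $\psi:\mathbb Z\to\mathbb R$ have second difference $8$ at multiples of $m$ and $2$ elsewhere. Put
$$
f(x)=\pi(\xi(x))+\psi(x_2)+\sum_{k\ne2}x_k^2 .
$$
The second difference of $\pi$ is $8$ at multiples of $5$ and $-2$ elsewhere. Therefore
$$
D_kf(x)=10\cdot\mathbf 1_Z(x),\quad\text{unless $k=2$ and $x$ is turning.}\tag{1}
$$
At a turning point,
$$
D_2f=2\big(\pi(\xi+\sigma)-\pi(\xi)\big)+8\ge0,\quad\text{with equality if }\xi\equiv-\sigma\bmod 5.\tag{2}
$$

Let
$$
Z^*=\{x\in Z:\ 3m\le x_k\le n_k-3m\text{ for all }k,\ \ \operatorname{dist}(x_2,m\mathbb Z)\ge2\}.
$$
Every fifth point of each line in direction $1$ belongs to $Z$. Hence
$$
|Z^*|=\big(\tfrac15-O_d(m/n+1/m)\big)N=\big(\tfrac15-O_d(n^{-1/2})\big)N .
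$$

For $X\subseteq Z^*$, put $f_X=f+5\cdot\mathbf 1_X$. No two points of $Z$ are lattice neighbours. So at points of $X$, all second differences drop from $10$ to $0$. The only other changes are increases at neighbours of $X$. These neighbours have $\xi\equiv\pm1\bmod5$ and are not turning. In particular, $f_X$ is separately convex.

Define $F_X=f_X-M$ at interior grid points and $F_X=0$ on the boundary of the grid. At an interior point with $x_k\in\{1,n_k-1\}$, the value $D_kF_X$ is $M$ plus a quantity independent of $M$. At other interior points, $D_kF_X=D_kf_X$. So $F_X\in\mathcal K$ for large $M$.

Write $F_X$ as a sum of generators of extreme rays of $\mathcal K$, and let $G$ be any summand. All summands have nonnegative second differences, so
$$
D_kF_X(x)=0\ \Longrightarrow\ D_kG(x)=0.\tag{3}
$$
Put $\omega=D_1G$. Let $Y$ be the set of turning points of $Z$ with $2m\le x_k\le n_k-2m$ for all $k$. We show that $\omega$ is constant on $Y\cup(Z^*\setminus X)$.

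**Step 1: along diagonals.** For a turning point $x\in Z$, call each of the following sequences in $Z$ a *diagonal*:
$$
x+j(e_2-\sigma e_1)\quad(0\le j\le m),
\qquad\qquad
x+j(e_k-e_1)\quad(0\le j\le2),\ \ k\ge3 .
$$
We use only diagonals that meet $Y$. They stay at distance at least $m$ from the boundary.

Apply Lemma 7 to $g(i,j)=G(x+\sigma ie_1+je_2)$ for the first kind, and to $g(i,j)=G(x+ie_1+je_k)$ for the second. Its vanishing hypotheses follow from (1) and (3), since $X$ changes no second difference at points with $\xi\equiv\pm2\bmod5$.

A row is sharp whenever its central point lies outside $X$. A diagonal of the first kind has its first two and last two points outside $X$. A diagonal of the second kind has all three points outside $X$. Thus, on each diagonal, $\omega$ is constant on the points outside $X$.

**Step 2: along turning lines.** Label two consecutive points of $Y$ on a line in direction $1$ as $y$ and $y'=y-5\sigma e_1$. Put
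$$
z_i=y+\sigma(i-1)e_1,\qquad V(i)=D_2G(z_i).
$$
By (2) and (3), $V(-5)=V(0)=V(5)=0$. Since $D_1D_2=D_2D_1$, the second difference of $V$ is
$$
V''(i)=\omega(z_i+e_2)+\omega(z_i-e_2)-2\omega(z_i).
$$
The three lines involved contain no point of $X$. So for $|i|\le4$, the terms on the right vanish except at points of $Z$. These points are $z_1=y$, $z_{-4}=y'$ and $z_0\pm e_2$.

The points $z_0\pm e_2$ lie on diagonals through $y$, so $\omega(z_0\pm e_2)=\omega(y)$ by Step 1. Therefore
$$
0=V(-5)-2V(0)+V(5)=\sum_{|i|\le4}(5-|i|)\,V''(i)=10\,\omega(y)-8\,\omega(y)-2\,\omega(y').
$$
Hence $\omega(y)=\omega(y')$.

**Step 3: connecting the lines.** The lines in direction $1$ that meet $Y$ form a rectangular array with steps $me_2,e_3,\dots,e_d$. Take two neighbouring lines. On the lower one, choose a point of $Y$ with $|x_1-n_1/2|\le3$. A diagonal starting there meets the other line in a point of $Y$, since $n_1\ge20m$.

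By Steps 1 and 2, $\omega$ therefore has a constant value $\lambda$ on $Y$. Every point of $Z^*$ lies on a diagonal of the first kind with both ends in $Y$. So $\omega=\lambda$ on $Z^*\setminus X$. By (3), $\omega=0$ on $X$.

**Conclusion.** We have $D_1F_X=10$ on the nonempty set $Y$. So some summand $G$ has $\lambda>0$. For this summand,
$$
X=\{x\in Z^*:D_1G(x)=0\}.
$$
The extreme ray spanned by $G$ thus determines $X$. Hence $\mathcal K$ has at least $2^{|Z^*|}$ extreme rays, which proves Theorem 3. ∎
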